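# Super-coherence of infinite programs has no forbidden-pattern characterization

Claude

*Autonomous unpublished manuscript*

**Abstract.** A finite dependency graph guarantees answer sets, whatever facts are added, exactly when it has no odd cycle. Finding the infinite analogue is also the problem of extending Richardson's kernel theorem and of characterizing the reference graphs of semantic paradoxes. We prove that no countable list of forbidden patterns can give such a characterization. In fact, the graphs that guarantee coherence form a class outside the σ-algebra generated by the analytic sets. This holds even among acyclic graphs in which every ray is dominated by at most one vertex. We also give a computable graph of this kind with no kernel. It refutes Walicki's conjecture for countable digraphs and the Beringer–Schindler conjecture for arithmetic with a truth predicate.

## 1. Introduction

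### 1.1 The question

A logic program is *super-coherent* if it has an answer set after any set of facts is added. Alviano, Faber and Woltran [1] proved that recognizing this property is Π₂ᴾ-complete for finite propositional normal programs and Π₃ᴾ-complete for disjunctive ones. One therefore relies on a sufficient condition: the dependency graph has no cycle with an odd number of negative edges [7]. Papadimitriou and Yannakakis [13] showed that no better test can be based on the structure alone.

With function symbols, the ground program is countably infinite, and the absence of odd cycles among ground atoms no longer suffices. What replaces it?

Since our answer is negative, it is enough to consider *negative programs*. These are countable sets of rules v ← not w₁, …, not wᵣ with r ≥ 0. The dependency graph has an edge v → wᵢ for each body atom of each rule. A set M is an answer set exactly when

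$$M=\{v:\text{some rule with head }v\text{ has no body atom in }M\}.\tag{1}$$

A *kernel* of a digraph is a set K such that a vertex lies in K if and only if none of its out-neighbours does. A *Boolean network* on a digraph assigns to each vertex v an arbitrary Boolean function fᵥ of the values of its out-neighbours. A *fixed point* is an assignment x with xᵥ = fᵥ(x) for all v. We call a countable digraph G:

- **safe** if every Boolean network on G has a fixed point, and *dangerous* otherwise [14];
- **structurally coherent** if every negative program whose dependency graph is a subgraph of G is super-coherent;
- **kernel-perfect** if every induced subgraph of G has a kernel.

These properties satisfy

$$\text{safe}\ \Longrightarrow\ \text{structurally coherent}\ \Longrightarrow\ \text{kernel-perfect}.\tag{2}$$

The first implication holds because (1) is a Boolean network and facts add no edges. For the second, let P_G = {v ← not w : v → w in G}. For a set F of vertices, (1) says that M is an answer set of P_G ∪ F exactly when its complement is a kernel of G − F. So G is kernel-perfect if and only if P_G is super-coherent.

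### 1.2 Previous results

The basic infinite obstruction is Yablo's graph (ℕ, <), which is acyclic and has no kernel [17]. A *ray* is a one-way infinite directed path. A vertex v *dominates* a ray if there are infinitely many paths from v to the ray that pairwise share only v.

Richardson [15] proved that digraphs with finite out-degrees and no odd cycle have kernels. Fages [9] proved that a normal program has an answer set if the relation "depends both evenly and oddly on" is well-founded.

Rabern, Rabern and Macauley [14] posed the problem of characterizing the dangerous digraphs. Two conjectures say that cycles and Yablo's pattern are the only obstructions.

- **Beringer–Schindler** [4, Conjecture 4.24]. Every dangerous reference graph in arithmetic with a truth predicate contains a cycle or has Yablo's graph as a finitary minor. Beringer [3] extended the conjecture to Boolean networks.
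- **Walicki** [16]. A digraph is kernel-perfect if it has no odd cycle and no ray containing infinitely many vertices that dominate it.

Walicki proved his conjecture for digraphs with finitely many ends. The best positive result, due to Dyrkolbotn and Walicki [8], covers countably many ends under a weaker, parity-sensitive hypothesis.

The best negative result is due to Zeng [18]. Using the axiom of choice, Zeng constructs a countable dangerous acyclic digraph with no dominated ray. Zeng also derives a counterexample to Walicki's conjecture of size continuum. As noted in [18], this gives no countable digraph without a kernel and does not settle the Beringer–Schindler conjecture. It thus remained possible that the conjectures hold for logic programs, or that further forbidden patterns would repair them.

Existence of an answer set or kernel for one given computable instance is Σ¹₁-complete [12, 5]. That does not decide the structural question, which quantifies over all programs on a graph.

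### 1.3 New results

Digraphs with vertex set contained in ℕ form a compact metrizable space in the usual way. Let σ(Σ¹₁) be the σ-algebra generated by the analytic sets. Call a digraph **thin** if it is countable and acyclic and each of its rays is dominated by at most one vertex.

**Theorem 1.** For every set B ⊆ 2^ℕ in σ(Σ¹₁) there is a continuous map x ↦ Gₓ into the thin digraphs such that:

- if x ∈ B, then Gₓ is safe;
- if x ∉ B, then Gₓ is not kernel-perfect.

Consequently, no class in σ(Σ¹₁) contains all safe thin digraphs while omitting all thin digraphs that are not kernel-perfect. In particular, none of the three classes in (2) belongs to σ(Σ¹₁).

A containment relation between digraphs is analytic if it asserts the existence of a countable witness satisfying a Borel condition. This includes subgraphs, induced subgraphs, subdivisions, minors, finitary minors and homomorphisms, with or without parity conditions.

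**Corollary 2.** Fix an analytic containment relation and a countable, or merely analytic, family 𝓕 of countable digraphs. Then there is a thin digraph that either is safe and contains a member of 𝓕, or contains no member of 𝓕 and is not kernel-perfect.

*Proof.* The digraphs containing no member of 𝓕 form a coanalytic class. Apply Theorem 1. ∎

So the problem of [14] has no solution by forbidden patterns of this kind. Theorem 1 also excludes well-foundedness criteria such as Fages's, and all countable Boolean combinations of pattern and well-foundedness criteria.

**Theorem 3.** There is a computable thin digraph with no kernel. Hence Walicki's conjecture fails for countable digraphs, and the Beringer–Schindler conjecture is false.

Both theorems use one family of digraphs, indexed by a tree with marked *checkpoints*. If the checkpoints are unavoidable, the kernel equations force an infinite descent in ℕ (Section 3). Zeng's paradox also ends in a descent along a tree. Where Zeng uses a choice function, we use a feedback mechanism built from vertices of finite out-degree.

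The main work is the opposite direction (Sections 4 and 5). If the checkpoints can be avoided in a suitable sense, then every Boolean network on the digraph has a fixed point, even when every node of the tree has checkpoints above it. We work in ZFC and use only basic facts about analytic sets [10].

## 2. The digraphs D(A)

Let T be the tree of finite strictly increasing sequences of positive integers. Write m(ρ) for the last entry of ρ, with m(∅) = 0. The children of ρ are the sequences ρn with n > m(ρ). A *level* of T consists of all sequences of one length.

Fix a set A ⊆ T ∖ {∅} of *checkpoints*. The digraph D(A) has a gadget Γ_σ for every nonempty σ = ρn. Its vertices are

$$h_i,\ g_i,\ c_i\quad(i>n),\qquad e_{j,i}\quad(n<j<i),\qquad z.$$

Different gadgets are disjoint. The *output* o_σ is the vertex hₙ₊₁ of Γ_σ, and z_σ denotes its vertex z. The edges starting in Γ_σ are

$$h_i\to g_i,\quad h_i\to o_{\rho i},\quad g_i\to h_{i+1},\quad g_i\to e_{j,i},\quad e_{j,i}\to c_j,\quad e_{j,i}\to c_i,\quad c_i\to o_{\sigma i}.$$

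If σ ∈ A, we add gₙ₊₁ → z and z → e_{j,i} for all n < j < i. If σ ∉ A, then z is isolated.

Thus a gadget reads the outputs of its later siblings and of its children. Only its output receives edges from other gadgets. The vertex set does not depend on A, and we identify it computably with ℕ.

**Lemma 4.** D(A) is thin.

*Proof.* Each gadget is acyclic, and edges between gadgets strictly increase m. So D(A) is acyclic.

A dominating vertex has infinite out-degree, so it is some z_σ. Let N_σ be the union of the gadgets of the proper extensions of σ. No edge leaves N_σ, and every path of length three from z_σ ends in N_σ. Hence a ray dominated by z_σ has a tail in N_σ.

Suppose that distinct vertices z_σ and z_ν dominate the same ray. Then N_σ meets N_ν, so σ and ν are comparable. Say ν equals or extends σn. A tail of the ray lies in Γ_{σn} ∪ N_{σn}. This set does not contain z_σ and can be entered only at o_{σn}. All paths from z_σ to that tail therefore pass through o_{σn}, which contradicts domination. ∎

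## 3. Unavoidable checkpoints give a paradox

**Proposition 5.** Let S ⊆ T be a nonempty subtree in which every node has infinitely many children. Suppose that every infinite branch of S meets A infinitely often. Then the subgraph of D(A) induced by the gadgets of S ∖ {∅} has no kernel.

*Proof.* Suppose it has a kernel. Regard the vertices in the kernel as true. Call σ *on* if σ ∈ S and o_σ is true, and *off* otherwise. For σ ∈ S, let X(σ) be the second smallest i such that σi is on. Put X(σ) = ∞ if fewer than two children are on.

For σ = ρn ∈ S we claim:

**(a)** If X(σ) < ∞, then σ is on if and only if ρi is off for all i with n < i ≤ X(σ).

**(b)** If X(σ) = ∞ and σ ∈ A, then σ is on if and only if its next sibling is off.

Indeed, e_{j,i} is true exactly when σj and σi are both on. So for σ ∈ A, the vertex z is true exactly when X(σ) = ∞. In case (a), for n < i < X(σ), we have gᵢ = ¬hᵢ₊₁. Hence hᵢ is true exactly when ρi is off and hᵢ₊₁ is true. For i = X(σ), the vertex gᵢ is false, so hᵢ is true exactly when ρi is off. This proves (a). In case (b), z makes gₙ₊₁ false, and the claim follows.

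Next, X is finite everywhere on S. Suppose X(ρ) = ∞. Choose a child σ ∈ S of ρ that comes after all children of ρ that are on. Then σ and all its later siblings are off. By (a), X(σ) = ∞. By (b), σ ∉ A. Repeating this step produces a branch of S with only finitely many checkpoints, a contradiction.

Finally, choose ρ ∈ S with X(ρ) least, and let σ = ρn be its first child that is on. By (a), no ρi with n < i ≤ X(σ) is on. Hence X(ρ) > X(σ), a contradiction. ∎

**Proof of Theorem 3.** Let D = D(T ∖ {∅}). It is computable and thin. By Proposition 5 with S = T, it has no kernel. This refutes Walicki's conjecture for countable digraphs.

We check that D has no finitary Yablo minor, following the argument of [18, Lemma 3.2]. Such a minor supplies disjoint finite sets Y₀, Y₁, … and edges from Yᵢ to Yⱼ for all i < j. Within each Yⱼ with j > 0, every vertex receiving one of these edges reaches every vertex sending one.

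There is therefore a ray passing through Y₁, Y₂, … in order. For each i, some vertex of Yᵢ sends edges to infinitely many Yⱼ. Extend each such edge within Yⱼ to the vertex where the ray leaves Yⱼ. This shows that every Yᵢ contains a vertex dominating the ray, contrary to Lemma 4.

Now let E arithmetically define the edge relation of D, and let Tr be a truth predicate. The diagonal lemma gives a formula ψ(v), with v free, such that

$$\psi(v)\ \leftrightarrow\ \forall w\,\bigl(E(v,w)\rightarrow\neg\mathrm{Tr}(\ulcorner\psi(\dot w)\urcorner)\bigr)$$

holds in ℕ under every interpretation of Tr. The numerical instances ψᵥ are distinct sentences.

The value of ψᵥ is determined by the restriction of Tr to {ψ_w : v → w}. No member of this set can be omitted, as one sees by comparing Tr = ∅ with Tr = {ψ_w}. All vertices of D are reachable from the output r of the node ⟨1⟩. Thus D is the reference graph of ψᵣ given by least dependence sets.

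Any interpretation satisfying Tr(⌜ψᵥ⌝) ↔ ψᵥ for all v would define a kernel of D. So this reference graph is dangerous, although it has neither a cycle nor a finitary Yablo minor. ∎

The example also arises from a finite program with function symbols. Define the edges of D by a finite definite program [2], and add the rule p(X) ← edge(X,Y), not p(Y). Evaluating the definite part leaves P_D. By the splitting theorem [11], the program has no answer set.

## 4. A fixed-point theorem

We now treat each gadget as a relation between its inputs and its one output bit.

### 4.1 Systems

Let Ωₙ be the Cantor space of binary sequences indexed by the integers greater than n. Write $x_{>n}$ for the restriction of x to these indices, and $K_{>n}=\{x_{>n}:x\in K\}$. For n ≥ 1, t ∈ Ωₙ and a bit a, let a⌢t ∈ Ωₙ₋₁ have a at position n and agree with t afterwards.

A **system** consists of domains and gates, as follows.

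Each ρ ∈ T has a nonempty closed *domain* $K_\rho\subseteq\Omega_{m(\rho)}$. For σ = ρn and $t\in(K_\rho)_{>n}$, a bit a is *admissible* if $a^\frown t\in(K_\rho)_{>n-1}$.

Each σ = ρn has a *gate* Φ_σ. It assigns a nonempty set Φ_σ(t,y) of admissible bits to every $t\in(K_\rho)_{>n}$ and y ∈ K_σ.

A *solution* is a family of points x_ρ ∈ K_ρ such that

$$x_\rho(n)\in\Phi_{\rho n}\bigl((x_\rho)_{>n},\,x_{\rho n}\bigr)\qquad\text{for all }\rho n\in T.$$

A set-valued map is *closed* if its graph is closed. A system is **sparse** if each level of T contains only finitely many nodes whose gates are not closed. No regularity is assumed of those gates.

**Theorem 6.** Every sparse system has a solution.

### 4.2 Preliminaries

A *rule at ρn* assigns a nonempty set of admissible bits to each $t\in(K_\rho)_{>n}$. A point x *obeys* the rule R if $x(n)\in R(x_{>n})$.

Suppose a rule is given at every child of ρ. Any $t\in(K_\rho)_{>N}$ extends to a point of K_ρ obeying the rules at all positions up to N: choose the missing bits in decreasing order. We call this *backward extension*.

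**Lemma 7.** If all but finitely many of these rules contain a closed rule, then some x ∈ K_ρ obeys them all.

*Proof.* Choose N₀ ≥ m(ρ) and closed subrules at all positions n > N₀. For each N, the points obeying these subrules for N₀ < n ≤ N form a closed set. It is nonempty by backward extension. By compactness, some x lies in all these sets. Now extend $x_{>N_0}$ backward. ∎

For any system, define R^β_σ and V_β(ρ) by recursion on the ordinal β:

$$R^\beta_\sigma(t)=\{a\text{ admissible}:\ \forall\gamma<\beta\ \exists y\in V_\gamma(\sigma)\ \ a\in\Phi_\sigma(t,y)\},$$

$$V_\beta(\rho)=\{x\in K_\rho:\ x\text{ obeys }R^\beta_{\rho n}\text{ for all }n>m(\rho)\}.$$

Both decrease as β grows, and V₀(ρ) = K_ρ. Say that the system *survives stage β* if V_β(ρ) ≠ ∅ for all ρ.

**Lemma 8.**

1. If the system survives all stages below β, then every R^β_σ is a rule.
2. Suppose the system survives stage β. Suppose also that, for every node, all but finitely many of its children σ have Φ_σ(·,y) closed for every y. Then the system survives stage β+1.
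3. A system that survives every stage has a solution.

*Proof.* (1) This is immediate for β = 0. Otherwise R^β_σ(t) is the intersection of a decreasing chain of nonempty subsets of {0,1}.

(2) For y ∈ V_β(σ), the rule $R^{\beta+1}_\sigma$ contains Φ_σ(·,y). Apply Lemma 7.

(3) For some β we have $V_\beta(\rho)=V_{\beta+1}(\rho)$ for all ρ. Choose x_∅ ∈ V_β(∅). Given $x_\rho\in V_{\beta+1}(\rho)$, the definition supplies, for each child ρn, a point of V_β(ρn) satisfying the gate condition. Continue level by level. ∎

### 4.3 Proof of Theorem 6

We prove by induction on α that **every** sparse system survives stage α. Stage zero is trivial, and successor stages follow from Lemma 8(2).

Let α be a limit ordinal, and fix a sparse system. By Lemma 7, it suffices to show that on each level, all but finitely many of the rules R^α_σ contain a closed rule.

Put

$$L_\rho=\bigcap_{\beta<\alpha}\overline{V_\beta(\rho)}.$$

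By compactness, L_ρ is a nonempty closed subset of K_ρ, and

$$(L_\rho)_{>n}=\bigcap_{\beta<\alpha}\overline{V_\beta(\rho)_{>n}}.\tag{3}$$

We will apply the induction hypothesis to a second system with domains L_ρ.

**Step 1.** *Let σ = ρn have a closed gate, and let $t\in(L_\rho)_{>n}$. Then:*

**(a)** *For each y ∈ L_σ, some a ∈ Φ_σ(t,y) satisfies $a^\frown t\in(L_\rho)_{>n-1}$.*

**(b)** *Some a ∈ R^α_σ(t) satisfies $a^\frown t\in(L_\rho)_{>n-1}$.*

Fix β < α and $y\in\overline{V_\beta(\sigma)}$. Choose $t_j\in V_\beta(\rho)_{>n}$ converging to t and yⱼ ∈ V_β(σ) converging to y. After passing to a subsequence, a single bit a belongs to every Φ_σ(tⱼ,yⱼ).

Then a ∈ R^β_σ(tⱼ). So a⌢tⱼ obeys the stage-β rules at all positions from n onward, and backward extension gives $a^\frown t_j\in V_\beta(\rho)_{>n-1}$. Taking limits and using closedness of the gate, we obtain

$$a\in\Phi_\sigma(t,y),\qquad a^\frown t\in\overline{V_\beta(\rho)_{>n-1}}.\tag{4}$$

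For (a), apply (4) to the given y for every β. For (b), apply it to some y_β ∈ V_β(σ) for every β. In each case one bit a occurs for cofinally many β. By (3), this bit satisfies $a^\frown t\in(L_\rho)_{>n-1}$. In case (b), the corresponding points y_β also witness a ∈ R^α_σ(t).

**Step 2.** Call a node *clean* if the gates of all its children are closed. By sparseness, all but finitely many nodes on each level are clean. We claim that

$$L_\rho\cap V_\beta(\rho)\neq\varnothing\qquad\text{for every clean }\rho\text{ and every }\beta<\alpha.\tag{5}$$

Define a second system with domains L_ρ. For σ = ρn, let Φ′_σ(t,y) consist of the bits a with $a^\frown t\in(L_\rho)_{>n-1}$ that satisfy the following:

1. if Φ_σ is closed and σ is clean, then a ∈ Φ_σ(t,y);
2. if Φ_σ is closed and σ is not clean, then a ∈ R^α_σ(t);
3. if Φ_σ is not closed, there is no further condition.

These sets are nonempty: by Step 1 in the first two cases, and because t is a tail of a point of L_ρ in the third. Gates of the first kind are closed. Each level has only finitely many gates of the other kinds. So the second system is sparse. By the induction hypothesis, its sets V′_β(ρ) ⊆ L_ρ are nonempty for all β < α.

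We show by induction on β < α that V′_β(ρ) ⊆ V_β(ρ) for every clean ρ. Let x ∈ V′_β(ρ), let σ = ρn be a child, and let γ < β. We need y ∈ V_γ(σ) with $x(n)\in\Phi_\sigma(x_{>n},y)$.

There is y′ ∈ V′_γ(σ) with $x(n)\in\Phi'_\sigma(x_{>n},y')$. As ρ is clean, the gate at σ is of the first or second kind. For the first kind, σ is clean, so y′ ∈ V_γ(σ) by induction, and we take y = y′. For the second kind, $x(n)\in R^\alpha_\sigma(x_{>n})$, which supplies y directly. This proves the inclusion, and hence (5).

**Step 3.** *If σ is clean and Φ_σ is closed, then R^α_σ contains a closed rule.*

For a ∈ {0,1}, let Zₐ = {t : R^α_σ(t) = {a}}. If t ∈ Zₐ, there is γ < α such that Φ_σ(t,y) = {a} for all y ∈ V_γ(σ). Since the gate is closed, a ∈ Φ_σ(t,y) for all y ∈ L_σ.

By closedness again, the same holds for every t in the closure of Zₐ. By (5), we can choose y ∈ L_σ inside V_β(σ) for any β < α. Therefore

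$$t\in\overline{Z_a}\quad\Longrightarrow\quad a\in R^\alpha_\sigma(t).\tag{6}$$

Take a compatible metric d, with d(t,∅) = ∞, and define

$$\Psi(t)=\{a: d(t,Z_a)\le d(t,Z_{1-a})\}.$$

This map is closed and has nonempty values. Suppose a ∉ R^α_σ(t). Then t ∈ Z₁₋ₐ, while (6) gives d(t,Zₐ) > 0. Hence a ∉ Ψ(t). So Ψ is a closed rule contained in R^α_σ.

Step 3 applies to all but finitely many nodes on each level. By Lemma 7, the system survives stage α. This completes the induction, and Lemma 8(3) gives a solution. ∎

## 5. Avoidable checkpoints give safety

Index the entries of sequences from zero. For a finite sequence τ and b ∈ ℕ^ℕ, write τ ≥ b if τ(j) ≥ b(j) for all j < |τ|. A *next checkpoint* of σ is a proper extension στ ∈ A such that no node strictly between σ and στ belongs to A.

**Proposition 9.** Suppose there is an ordinal-valued function rk on A with the following property. For every σ ∈ A there is b ∈ ℕ^ℕ such that every next checkpoint στ with τ ≥ b has rk(στ) < rk(σ). Then D(A) is safe.

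*Proof.* Fix a Boolean network on D(A). We form a system with full domains $K_\rho=\Omega_{m(\rho)}$.

For σ = ρn and t, y ∈ Ωₙ, give $o_{\rho i}$ the value t(i) and $o_{\sigma i}$ the value y(i), for each i > n. Let Φ_σ(t,y) be the set of values taken by o_σ in solutions of the equations of Γ_σ.

The values of the vertices c, e and z are determined by y. The remaining vertices have finite out-degree and lie on no cycle. Thus any finitely many of their equations can be satisfied, and compactness shows that Φ_σ(t,y) is nonempty.

For fixed y, those equations define a closed set of pairs consisting of t and an assignment to the remaining vertices. Its projection is closed, so **Φ_σ(·,y) is always closed**. If σ ∉ A, every vertex of Γ_σ has finite out-degree, and the same argument shows that **Φ_σ is closed**.

Gadgets read each other only at their outputs. Hence a solution of this system yields a fixed point of the network, by choosing a witnessing assignment in each gadget. By Lemma 8, it remains to show that if α is a limit ordinal and the system survives all earlier stages, then it survives stage α.

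**Claim.** Let σ ∈ T and b ∈ ℕ^ℕ. If V_α(στ) ≠ ∅ for every next checkpoint στ with τ ≥ b, then V_α(σ) ≠ ∅.

Let U consist of the nodes στ such that τ ≥ b and στ′ ∉ A for every nonempty initial segment τ′ of τ. In particular, σ ∈ U. Define another system with full domains. For ρ = στ ∈ U and a child ν = ρn, use the following gate.

1. If n < b(|τ|), put $\Phi^*_\nu(t,y)=R^\alpha_\nu(t)$.
2. If n ≥ b(|τ|) and ν ∈ A, fix y_ν ∈ V_α(ν) and put $\Phi^*_\nu(t,y)=\Phi_\nu(t,y_\nu)$.
3. If n ≥ b(|τ|) and ν ∉ A, put $\Phi^*_\nu=\Phi_\nu$. In this case ν ∈ U.

Give all other gates the constant value {0,1}.

Only gates of the first kind can fail to be closed. On level |σ|+j+1, their nodes are increasing sequences with last entry below b(j), so there are finitely many. The system is therefore sparse, and Theorem 6 gives a solution (x_ρ).

We show by induction on β ≤ α that x_ρ ∈ V_β(ρ) for all ρ ∈ U. For a child ν of ρ and γ < β, we need a witness in V_γ(ν) for the original gate at ν. In case 1, the definition of R^α_ν supplies it. In case 2, it is y_ν. In case 3, it is x_ν, by induction. Thus x_σ ∈ V_α(σ), proving the claim.

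By induction on rk(σ), the claim gives V_α(σ) ≠ ∅ for all σ ∈ A. Applying it with b identically zero then gives the same conclusion for every σ ∈ T. ∎

## 6. Proof of Theorem 1

### 6.1 Inductive definitions

A *scheme* is a function φ : ℕ × ℕ^{<ℕ} → ℕ ∪ {⊤}. We call its first argument a *state*. Schemes carry the product of the discrete topologies. Define

$$I_\xi=\Bigl\{q:\ \exists b\in\mathbb N^{\mathbb N}\ \forall k\ \ \varphi(q,b|k)\in\{\top\}\cup\bigcup_{\eta<\xi}I_\eta\Bigr\},\qquad I(\varphi)=\bigcup_\xi I_\xi.$$

Here b|k is the initial segment of b of length k. The *rank* of q ∈ I(φ) is the least ξ with q ∈ I_ξ. Since the construction stabilizes,

$$q\notin I(\varphi)\quad\Longrightarrow\quad\forall b\ \exists k\ \ \varphi(q,b|k)\in\mathbb N\setminus I(\varphi).\tag{7}$$

**Lemma 10.** For every B ⊆ 2^ℕ in σ(Σ¹₁), there is a continuous map x ↦ φₓ such that x ∈ B if and only if 0 ∈ I(φₓ).

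*Proof.* It suffices to treat analytic sets, coanalytic sets, countable unions and countable intersections.

An analytic set has the form {x : Sₓ has an infinite branch}, where x ↦ Sₓ is a continuous map into the trees on ℕ. Put φₓ(q,s) = ⊤ if s ∈ Sₓ, and φₓ(q,s) = q otherwise.

For its complement, identify states with finite sequences u, with state 0 the empty sequence. Let φₓ(u,s) be u followed by the number |s| if that sequence lies in Sₓ, and ⊤ otherwise. A state enters I(φₓ) once all its children in Sₓ have entered. So 0 enters exactly when Sₓ is well-founded.

Given countably many schemes, take disjoint copies with starting states q₀, q₁, … and add a new state 0. For intersection, put $\varphi(0,s)=q_{|s|}$. For union, put φ(0,∅) = ⊤ and $\varphi(0,s)=q_{s(0)}$ for nonempty s. These constructions preserve continuity. ∎

### 6.2 From schemes to checkpoints

Fix a sequence F₀, F₁, … of finite subsets of ℕ containing 0, in which every such set occurs infinitely often and F₀ = {0}.

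Let φ be a scheme, F a finite set of states, and τ a finite sequence. A *challenge to (F,τ)* is a finite set F′ ⊆ ℕ containing 0 with the following property:

> For each q ∈ F and each s of length |τ| with s ≤ τ coordinatewise, there is k ≤ |τ| with φ(q,s|k) ∈ F′.

Define A_φ by recursion on length. Given σ ∈ T, write σ = πτ, where π is the longest initial segment of σ in A_φ ∪ {∅}, possibly σ itself. Put

$$\sigma n\in A_\varphi\quad\Longleftrightarrow\quad F_n\text{ is a challenge to }(F_{m(\pi)},\tau).$$

Membership of each node depends on finitely many values of φ. Hence φ ↦ D(A_φ) is continuous. Write I = I(φ).

**Lemma 11.** If 0 ∈ I, then D(A_φ) is safe. Otherwise it is not kernel-perfect.

*Proof.* Suppose 0 ∈ I. Then every Fₙ meets I. For π ∈ A_φ, let rk(π) be the least rank of a member q of $F_{m(\pi)}\cap I$. Choose b witnessing that q has this rank.

Let πτn be a next checkpoint of π with τn ≥ b. Then Fₙ is a challenge to $(F_{m(\pi)},\tau)$. Apply the definition to q and the initial segment of b of length |τ|. It shows that Fₙ contains some φ(q,b|k). This value is a state, so it belongs to I and has smaller rank than q. Thus rk(πτn) < rk(π), and Proposition 9 gives safety.

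Now suppose 0 ∉ I. Build a subtree S from the root. At a node σ = πτ ∈ S, decomposed as above, keep the following children.

- If $(F_{m(\pi)},\tau)$ has a challenge disjoint from I, keep the children σn for which Fₙ is such a challenge.
- Otherwise, keep the children σn with Fₙ = {0}.

Every node of S has infinitely many children in S, and $F_{m(\sigma)}\cap I=\varnothing$ for all σ ∈ S.

Suppose a branch of S has a last node π in A_φ ∪ {∅}. Write the branch as π followed by an infinite sequence u. The set of b ≤ u is compact, and $F_{m(\pi)}$ is finite and disjoint from I. So (7) gives a length ℓ such that, for every $q\in F_{m(\pi)}$ and every s ≤ u|ℓ of length ℓ, some φ(q,s|k) with k ≤ ℓ lies in ℕ ∖ I.

These finitely many values, together with 0, form a challenge to $(F_{m(\pi)},u|\ell)$ disjoint from I. By the definition of S, the next node of the branch is a checkpoint. This contradicts the choice of π.

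Thus every branch of S meets A_φ infinitely often. Proposition 5 gives an induced subgraph with no kernel. ∎

### 6.3 Completion of the proof

Lemmas 4, 10 and 11 prove the first assertion of Theorem 1, with $G_x=D(A_{\varphi_x})$.

The second assertion follows by diagonalization. Suppose 𝒦 ∈ σ(Σ¹₁) contains all safe thin digraphs and omits all thin digraphs that are not kernel-perfect. There are analytic sets E₀, E₁, … and a Borel set C ⊆ 2^ℕ such that

$$G\in\mathcal K\quad\Longleftrightarrow\quad(\mathbf 1_{E_j}(G))_j\in C.$$

Let W ⊆ 2^ℕ × ℕ × 2^ℕ be an analytic set whose sections Wₐ run through all analytic subsets of ℕ × 2^ℕ. The set

$$B=\{x:(\mathbf 1_W(x,j,x))_j\notin C\}$$

belongs to σ(Σ¹₁). The first assertion gives a continuous map with x ∈ B if and only if Gₓ ∈ 𝒦. Choose a with Wₐ = {(j,x) : Gₓ ∈ Eⱼ}. Then

$$a\in B\iff G_a\in\mathcal K\iff(\mathbf 1_W(a,j,a))_j\in C\iff a\notin B,$$

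a contradiction. The last assertion of the theorem follows from (2). ∎

## 7. Open questions

Structural coherence is a Π¹₂ property, since it says that every countable negative program on the graph has an answer set. Theorem 1 places it outside σ(Σ¹₁), but we have not shown that it is Π¹₂-complete.

Theorem 3 allows one dominating vertex per ray. Zeng's uncountable example has none. We leave open whether every countable acyclic digraph with no dominated ray has a kernel.
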